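\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\fd}{\frac{d}{2}}
\newcommand{\Bs}[1]{\dot B_{2,1}^{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{A short energy proof of the uniform estimates for the non-local Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the advected linearization of the compressible Navier-Stokes system with non-local capillarity. Using a spectral analysis and a Lagrangian change of coordinates, Charve and Haspot proved estimates for this system in hybrid Besov spaces. These estimates are uniform in the range $\ee$ of the interaction and explicit in the physical coefficients. We deduce them from an energy argument, which is the same at all frequencies, and an elementary commutator bound. The result is also slightly stronger: it holds for every $\ee>0$, and the exponential factor no longer depends on any physical coefficient.
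\end{abstract}

\section{Introduction}

\subsection{Presentation of the system}

In diffuse interface models of a liquid-vapour mixture, surface tension enters the compressible Navier-Stokes equations through a force $\kappa\rho\nabla D[\rho]$, where $\rho$ is the density. Korteweg's local model takes $D[\rho]=\Delta\rho$. The non-local model (see \cite{Rohde}), with the kernel chosen in \cite{CH11,CH13}, takes
$$
D[\rho]=\frac{\phi_\ee*\rho-\rho}{\ee^2},\qquad\mbox{where}\quad \widehat{\phi_\ee}(\xi)=e^{-\ee^2|\xi|^2}.
$$
Near the state $\rho=1$, the study of this model reduces to that of the following linear system on $\R^d$, for the density fluctuation $q$ and the velocity $u$:
$$
\begin{cases}
\partial_t q+v\cdot\nabla q+\div u=F,\\
\partial_t u+v\cdot\nabla u-\cA u+p\nabla q-\dfrac{\kappa}{\ee^2}\nabla(\phi_\ee*q-q)=G.
\end{cases}
\leqno{(LR_\ee)}
$$
Here $v$ is a given vector field, $p,\kappa>0$, and $\cA u=\mu\Delta u+(\lambda+\mu)\nabla\div u$. We set
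$$
\nu=\lambda+2\mu,\qquad \nu_0=\min(\mu,\nu),\qquad M=\frac{\nu^2}{4\kappa},
$$
and we assume $\nu_0>0$.

\subsection{Known results}

Small global solutions in critical spaces were constructed by Danchin \cite{Dinv} without capillarity, and by Danchin and Desjardins \cite{DD} for the local model. Charve and Haspot \cite{CH11} treated the non-local model uniformly in $\ee$ and proved its convergence to the local one. Their energy estimate for $(LR_\ee)$ does not give a precise dependence on the physical coefficients. They obtained such a dependence in \cite{CH13}, for the quantities
\begin{align*}
\cN(t)={}&\|u\|_{\widetilde L^\infty_t\Bs{s-1}}+\|q\|_{\widetilde L^\infty_t\Bs{s-1}}+\nu\|q\|_{\widetilde L^\infty_t\Bs{s}}\\
&+\nu_0\|u\|_{\widetilde L^1_t\Bs{s+1}}+\nu\|q\|_{\widetilde L^1_t\dot B_\ee^{s+1,s-1}}+\nu^2\|q\|_{\widetilde L^1_t\dot B_\ee^{s+2,s}},\\[1ex]
\cN_0(t)={}&\|u(0)\|_{\Bs{s-1}}+\|q(0)\|_{\Bs{s-1}}+\nu\|q(0)\|_{\Bs{s}}\\
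&+\|F\|_{\widetilde L^1_t\Bs{s-1}}+\nu\|F\|_{\widetilde L^1_t\Bs{s}}+\|G\|_{\widetilde L^1_t\Bs{s-1}}.
\end{align*}
The norms are defined in the appendix. Let $I=[0,T[$ with $0<T\leq\infty$. As is implicit in these a priori estimates, a \emph{solution} on $I$ is a distributional solution such that
$$
q\in L^\infty_{loc}(I;\Bs{s-1}\cap\Bs{s}),\qquad u\in L^\infty_{loc}(I;\Bs{s-1}),
$$
with data for which $\cN_0$ is finite on $I$.

\begin{thm}[\cite{CH13}, Theorem 4]\label{thCH}
Let $1-\fd<s<1+\fd$ and $v\in L^1(I;\Bs{\fd+1})\cap L^2(I;\Bs{\fd})$. There are $\ee_0>0$ and $C=C(d,s)$ such that, if $0<\ee\leq\ee_0$, every solution of $(LR_\ee)$ satisfies on $I$
$$
\cN(t)\leq C_{p,M}\exp\Big(C_{p,M}C_{visc}\int_0^t\big(\|\nabla v\|_{\Bs{\fd}}+\|v\|^2_{\Bs{\fd}}\big)d\tau\Big)\,\cN_0(t),
$$
where
\begin{align*}
C_{p,M}&=C\max(\sqrt p,1/\sqrt p)\max(M^2,M^{-1}),\\
C_{visc}&=\frac{1+|\lambda+\mu|+\mu+\nu}{\nu_0}+\max(1,\nu^{-3}).
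\end{align*}
\end{thm}

The proof in \cite{CH13} solves the system without advection in three frequency zones. It then removes the advection of each high-frequency block by a Lagrangian change of coordinates. The effect of this change on the convolution is controlled by finite differences, and the resulting short-time bound is iterated. To our knowledge, this is the only available proof of Theorem \ref{thCH}. The later energy estimates of \cite{Clarge} allow variable coefficients, but they are local in time and their constants are not explicit.

\subsection{Statement of the results}

We prove the following form of Theorem \ref{thCH}.

\begin{thm}\label{main}
Let $1-\fd<s<1+\fd$ and $v\in L^1_{loc}(I;\Bs{\fd}\cap\Bs{\fd+1})$. There is $C=C(d,s)$ such that, for every $\ee>0$, every solution of $(LR_\ee)$ satisfies on $I$
$$
\cN(t)\leq C\max(\sqrt p,1/\sqrt p)\max(M,M^{-\frac12})\exp\Big(C\int_0^t\|\nabla v\|_{\Bs{\fd}}d\tau\Big)\,\cN_0(t).
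$$
\end{thm}

\begin{rem}
Theorem \ref{main} implies Theorem \ref{thCH}, since
$$
1\leq\max(M,M^{-\frac12})\leq\max(M^2,M^{-1})\qquad\mbox{and}\qquad C_{visc}\geq1.
$$
The assumption $v\in L^1_{loc}(I;\Bs{\fd})$ serves only to give a meaning to the products.
\end{rem}

The idea is to regard pressure and capillarity as a single sound speed $\alpha(|\xi|)$, and to measure the density with the weight $\alpha(|\xi|)+\nu|\xi|$. For this weight, both the energy estimate and the commutator estimate have constants free of all parameters. The numbers $p$ and $M$ appear only at the end, when the weight is compared with $1+\nu|\xi|$.

\begin{rem}
The ingredients have well-known antecedents.
\begin{itemize}
\item For $\alpha\equiv1$, the functional $E$ below is that of Danchin and Mucha \cite[Section 3]{DM17}, whose method comes from \cite{Dinv}. Going back to the velocity equation to recover parabolic smoothing is also done there. The unknown $w$ is the linearized effective velocity of Bresch, Desjardins and Lin \cite{BDL}.
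\item The capillary energy is already included in the functionals of \cite{CH11,Clarge}. There, its interaction with the advection is bounded by means of $\|v\|_{L^\infty}$. Here we commute the advection with the square root of the whole pressure operator.
\item Lemma \ref{commut} is a weighted variant of the classical commutator estimate \cite[Lemma 2.100]{BCD}. Related bounds appear in \cite{Dinv} for homogeneous multipliers, and in \cite{DM23} for the Euler system with non-local pressure. We prove the version we need in full.
\end{itemize}
\end{rem}

Section \ref{secLin} contains the energy estimate for one dyadic block. In Section \ref{secAdv} we bound the commutators and sum the blocks. The appendix collects the definitions and two standard tools.

Throughout, $\|\cdot\|$ and $(\cdot|\cdot)$ are the norm and scalar product of $L^2(\R^d)$. The dyadic block $f_j=\ddj f$ has its spectrum in $2^j\cC$, where $\cC=\{\frac34\leq|\xi|\leq\frac83\}$. The positive constants $c,C$, and those implied by $\lesssim$ and $\sim$, depend only on $d$ and $s$.

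\section{Linear estimates}\label{secLin}

\subsection{Choice of the weight}

Define
$$
\alpha(r)=\Big(p+\kappa\,\frac{1-e^{-\ee^2r^2}}{\ee^2}\Big)^{\frac12},\qquad \Pi=\alpha(|D|).
$$
The pressure and capillary terms of $(LR_\ee)$ add up to $\nabla\Pi^2q$. Since $r\alpha'(r)\alpha(r)=\kappa r^2e^{-\ee^2r^2}$ and $xe^{-x}\leq1-e^{-x}$ for $x\geq0$, we have
\begin{equation}\label{slow}
0\leq r\alpha'(r)\leq\alpha(r).
\end{equation}
Thus $\alpha$ is nondecreasing and $\alpha(r)/r$ is nonincreasing. We introduce the numbers
$$
\alpha_j=\alpha(2^j),\qquad \omega_j=\alpha_j+\nu2^j,\qquad \theta_j=\frac{\alpha_j}{\omega_j}\in\,]0,1[.
$$
It follows from \eqref{slow} that $\omega_j\leq\omega_{j+1}\leq2\omega_j$, and that $\frac34\alpha_j\leq\alpha(|\xi|)\leq\frac83\alpha_j$ on $2^j\cC$.

Let $\QQ=\nabla\Delta^{-1}\div$ and $\PP={\rm Id}-\QQ$, so that $\cA=\mu\Delta\PP+\nu\Delta\QQ$. For a Fourier multiplier $B$, write
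$$
R_j(B,f)=v\cdot\nabla(Bf_j)-B\ddj(v\cdot\nabla f).
$$
The size of the $j$-th block of a solution, and the terms that force it, are measured by
\begin{align*}
X_j={}&\|u_j\|+\omega_j\|q_j\|,\\
S_j={}&\|G_j\|+\omega_j\|F_j\|+\|\div v\|_{L^\infty}X_j\\
&+\|R_j(\Pi,q)\|+\|R_j(\nu\nabla,q)\|+\|R_j(\QQ,u)\|+\|R_j(\PP,u)\|.
\end{align*}

\subsection{Time estimates}

\begin{prop}\label{block}
Under the assumptions of Theorem \ref{main}, set
\begin{multline*}
U_j(t)=\|u_j\|_{L^\infty_tL^2}+\omega_j\|q_j\|_{L^\infty_tL^2}\\
+\nu_02^{2j}\|u_j\|_{L^1_tL^2}+\nu2^{2j}\theta_j^2\omega_j\|q_j\|_{L^1_tL^2}.
\end{multline*}
Then, for all $j\in\Z$ and $t\in I$,
$$
U_j(t)\lesssim K_j(t):=X_j(0)+\int_0^tS_j\,d\tau.
$$
\end{prop}

\noindent\textbf{Proof:} Fix $j$, let $\cD=\partial_t+v\cdot\nabla$, and put
$$
a=\Pi q_j,\qquad b=\QQ u_j,\qquad w=b+\nu\nabla q_j,\qquad z=\PP u_j.
$$
Apply $\Pi\ddj$ and $\nu\nabla\ddj$ to the first equation of $(LR_\ee)$, and $\QQ\ddj$ and $\PP\ddj$ to the second. Because $\nabla\div u_j=\Delta b$, the viscous term cancels in the equation for $w$:
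\begin{equation}\label{sys}
\begin{cases}
\cD a+\Pi\,\div b=\Pi F_j+R_j(\Pi,q),\\
\cD b-\nu\Delta b+\nabla\Pi a=\QQ G_j+R_j(\QQ,u),\\
\cD w+\nabla\Pi a=\QQ G_j+R_j(\QQ,u)+\nu\nabla F_j+R_j(\nu\nabla,q),\\
\cD z-\mu\Delta z=\PP G_j+R_j(\PP,u).
\end{cases}
\end{equation}
Each right-hand side has $L^2$ norm at most $CS_j$. For $f\in\{a,b,w,z\}$ we have $\|f\|\lesssim X_j$, and integration by parts (justified in the appendix) gives
$$
\Big|(\cD f|f)-\frac12\frac{d}{dt}\|f\|^2\Big|\leq\frac12\|\div v\|_{L^\infty}\|f\|^2\lesssim S_j\|f\|.
$$

\medskip\noindent\textbf{First step: the energy.} Let
$$
E=\big(2\|a\|^2+\|b\|^2+\|w\|^2\big)^{\frac12},\qquad Y=\|b\|+\alpha_j\|q_j\|.
$$
Since $\|a\|\sim\alpha_j\|q_j\|$ and $\|w-b\|\sim\nu2^j\|q_j\|$, we have $E\sim\|b\|+\omega_j\|q_j\|$. Hence $\theta_jE\lesssim Y\lesssim E$.

Take the scalar products of the first three equations of \eqref{sys} with $2a$, $b$ and $w$, and add them. The coupling terms contribute
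$$
2(\Pi\,\div b|a)+(\nabla\Pi a|b+w)=(\nabla\Pi a|w-b)=\nu\|\nabla a\|^2.
$$
Therefore
$$
\frac12\frac{d}{dt}E^2+\nu\|\nabla a\|^2+\nu\|\nabla b\|^2\leq CS_jE.
$$
The dissipation satisfies $\nu\|\nabla a\|^2+\nu\|\nabla b\|^2\gtrsim\nu2^{2j}Y^2\gtrsim\nu2^{2j}\theta_jYE$. We may divide by $E$ and integrate (Lemma \ref{ode}), which gives
\begin{equation}\label{e1}
E(t)+\nu2^{2j}\theta_j\int_0^t\big(\|b\|+\alpha_j\|q_j\|\big)d\tau\lesssim K_j(t).
\end{equation}
As $\theta_j\alpha_j=\theta_j^2\omega_j$, this bounds both density terms of $U_j$.

\medskip\noindent\textbf{Second step: the velocity.} The second equation of \eqref{sys}, tested against $b$, yields
$$
\frac12\frac{d}{dt}\|b\|^2+c\nu2^{2j}\|b\|^2\leq C\big(S_j+2^j\alpha_j^2\|q_j\|\big)\|b\|.
$$
By Lemma \ref{ode},
$$
\nu2^{2j}\int_0^t\|b\|\,d\tau\lesssim K_j(t)+2^j\alpha_j^2\int_0^t\|q_j\|\,d\tau.
$$
Multiply this by $1-\theta_j=\nu2^j/\omega_j$. The coefficient of the last integral becomes $\nu2^{2j}\theta_j\alpha_j$, so that term is bounded by \eqref{e1}. The remaining fraction $\theta_j$ of the left-hand side is also bounded by \eqref{e1}. Adding the two bounds, we get
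\begin{equation}\label{e2}
\nu2^{2j}\int_0^t\|b\|\,d\tau\lesssim K_j(t).
\end{equation}
Finally, testing the last equation of \eqref{sys} against $z$ gives in the same way
\begin{equation}\label{e3}
\|z(t)\|+\mu2^{2j}\int_0^t\|z\|\,d\tau\lesssim K_j(t).
\end{equation}
Since $u_j=b+z$ and $K_j$ is nondecreasing, \eqref{e1}, \eqref{e2} and \eqref{e3} prove the proposition. $\blacksquare$

\section{Proof of the advected linear estimates}\label{secAdv}

\subsection{Estimates on the commutators}

The four commutators in $S_j$ are covered by a single lemma.

\begin{lem}\label{commut}
Let $(\beta_j)_{j\in\Z}$ be positive numbers with $\beta_j\leq\beta_{j+1}\leq2\beta_j$. Let $B$ be a Fourier multiplier whose symbol, possibly matrix-valued, is $C^1$ on $\R^d\setminus\{0\}$ and satisfies
$$
|B(\xi)|+2^j|\nabla B(\xi)|\lesssim\beta_j\qquad\mbox{for all } j\in\Z \mbox{ and } \xi\in2^j\cC.
$$
If $|s-1|<\fd$, $v\in\Bs{\fd}\cap\Bs{\fd+1}$ and $f\in\Bs{s-1}$, then
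$$
\sum_j2^{j(s-1)}\|R_j(B,f)\|\lesssim\|\nabla v\|_{\Bs{\fd}}\sum_l2^{l(s-1)}\beta_l\|f_l\|.
$$
\end{lem}

\noindent\textbf{Proof:} Let $V=\|\nabla v\|_{\Bs{\fd}}$. It is enough to show that, for all $j,l\in\Z$,
\begin{equation}\label{jl}
\|R_j(B,f_l)\|\lesssim V\,2^{-|j-l|\fd}\beta_l\|f_l\|.
\end{equation}
Indeed, $R_j(B,f)=\sum_lR_j(B,f_l)$ in $L^2$ (see the appendix), and the series $\sum_{n\in\Z}2^{n(s-1)-|n|\fd}$ converges.

Decomposing $v$ into dyadic blocks and using the Cauchy-Schwarz inequality and Plancherel's formula, we find for all $k\in\Z$
\begin{equation}\label{v}
\int|\zeta||\widehat v(\zeta)|\,d\zeta\lesssim V,\qquad
\Big(\int_{|\zeta|\geq2^k/12}|\widehat v(\zeta)|^2d\zeta\Big)^{\frac12}\lesssim2^{-k(\fd+1)}V.
\end{equation}
The symbol $\psi_j$ of $B\ddj$ is supported in $2^j\cC$, and $|\psi_j|+2^j|\nabla\psi_j|\lesssim\beta_j$ on $\R^d$. The Fourier transform of $R_j(B,f_l)$ at $\xi$ is
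$$
\frac{i}{(2\pi)^d}\int_{2^l\cC}\big(\eta\cdot\widehat v(\xi-\eta)\big)\big(\psi_j(\eta)-\psi_j(\xi)\big)\widehat{f_l}(\eta)\,d\eta.
$$

\textbf{First case: $|j-l|\leq1$.} Here $|\eta|\,|\psi_j(\eta)-\psi_j(\xi)|\lesssim\beta_l|\xi-\eta|$. Young's inequality for $L^1*L^2$ and the first bound in \eqref{v} give \eqref{jl}.

\textbf{Second case: $|j-l|\geq2$.} Let $k=\max(j,l)$. The annuli $2^j\cC$ and $2^l\cC$ are at distance at least $\frac342^k-\frac832^{k-2}=2^k/12$. In particular $\psi_j(\eta)=0$ in the integral, and the Cauchy-Schwarz inequality gives
$$
\|R_j(B,f_l)\|\lesssim\beta_j2^l\|f_l\|\Big(\iint_{2^j\cC\times2^l\cC}|\widehat v(\xi-\eta)|^2d\xi\,d\eta\Big)^{\frac12}.
$$
Integrate first over the larger annulus, using the second bound in \eqref{v}. The smaller one has volume $C2^{d(k-|j-l|)}$, so
$$
\|R_j(B,f_l)\|\lesssim V\,2^{-|j-l|\fd}\,\beta_j2^{l-k}\|f_l\|.
$$
The assumption on $(\beta_j)$ gives $\beta_j2^{l-k}\leq\beta_l$, whether $j<l$ or $j>l$. This proves \eqref{jl}. $\blacksquare$

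\subsection{End of the proof}

Set
\begin{gather*}
X=\sum_j2^{j(s-1)}X_j,\qquad U=\sum_j2^{j(s-1)}U_j,\\
U^0(t)=X(0)+\sum_j2^{j(s-1)}\int_0^t\big(\|G_j\|+\omega_j\|F_j\|\big)d\tau.
\end{gather*}
By \eqref{slow}, Lemma \ref{commut} applies to $\Pi$ and $\nu\nabla$ with $\beta_j=\omega_j$. It applies to $\PP$ and $\QQ$ with $\beta_j=1$. Moreover $\|\div v\|_{L^\infty}\lesssim\|\nabla v\|_{\Bs{\fd}}$ by \eqref{v}. Summing the inequalities of Proposition \ref{block}, we obtain
$$
U(t)\lesssim U^0(t)+\int_0^t\|\nabla v\|_{\Bs{\fd}}X\,d\tau.
$$
The function $X$ is locally bounded, by the definition of a solution and \eqref{w1} below. Hence $U$ is locally bounded too. Since $X\leq U$, Gronwall's lemma gives
\begin{equation}\label{free}
U(t)\leq C\exp\Big(C\int_0^t\|\nabla v\|_{\Bs{\fd}}d\tau\Big)U^0(t).
\end{equation}

It remains to compare $U$ with $\cN$, and $U^0$ with $\cN_0$. Let $m_j=\min(2^{2j},\ee^{-2})$. From $\frac12\min(x,1)\leq1-e^{-x}\leq x$ we get
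\begin{equation}\label{al}
p+\frac{\kappa}{2}m_j\leq\alpha_j^2\leq p+\kappa2^{2j}.
\end{equation}
As $\sqrt\kappa=\nu/(2\sqrt M)$, this implies
\begin{equation}\label{w1}
\min(1,\sqrt p)\leq\frac{\omega_j}{1+\nu2^j}\leq2\max(1,\sqrt p)\max(1,M^{-\frac12}),
\end{equation}
and also
\begin{equation}\label{w2}
\frac{m_j}{2^{2j}\theta_j^2}=m_j\Big(2^{-j}+\frac{\nu}{\alpha_j}\Big)^2\leq2+\frac{4\nu^2}{\kappa}\leq18\max(1,M).
\end{equation}
By the definition of the norms, $\cN(t)$ is the sum over $j$ of $2^{j(s-1)}$ times
$$
\|u_j\|_{L^\infty_tL^2}+\nu_02^{2j}\|u_j\|_{L^1_tL^2}+(1+\nu2^j)\big(\|q_j\|_{L^\infty_tL^2}+\nu m_j\|q_j\|_{L^1_tL^2}\big).
$$
So \eqref{w1} and \eqref{w2} yield
$$
\cN(t)\leq\frac{18\max(1,M)}{\min(1,\sqrt p)}\,U(t),\qquad
U^0(t)\leq2\max(1,\sqrt p)\max(1,M^{-\frac12})\,\cN_0(t).
$$
The product of these two constants is $36\max(\sqrt p,1/\sqrt p)\max(M,M^{-\frac12})$. Together with \eqref{free}, this proves Theorem \ref{main}. $\blacksquare$

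\subsection{Extension of the results}

The Gaussian kernel was used only through \eqref{slow} and \eqref{al}. Theorem \ref{main} therefore holds, with the same constants, whenever the capillary operator $\rho\mapsto D[\rho]$ has symbol $-m(|\xi|)$ with $m\in C^1(]0,\infty[)$ and
$$
0\leq rm'(r)\leq2m(r),\qquad \tfrac12\min(r^2,\ee^{-2})\leq m(r)\leq r^2.
$$
This includes the order-parameter model studied in \cite{Corder}, where $m(r)=r^2/(1+\ee^2r^2)$. It also includes the local model $m(r)=r^2$, with the convention $\ee^{-2}=\infty$.

The argument is specific to $L^2$. It does not give the high-frequency $L^r$ variant that is mentioned, separately from the main theorem, in \cite[Section 3.6]{CH13}.

\section{Appendix}

\subsection{Besov spaces}

We follow \cite[Chapter 2]{BCD}. Fix a smooth radial function $\varphi\geq0$, supported in $\cC$, with $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\neq0$, and set $\ddj=\varphi(2^{-j}D)$. We consider tempered distributions whose low-frequency cut-offs tend to zero in $L^\infty$, so that $f=\sum_jf_j$. The norms are
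\begin{align*}
\|f\|_{\Bs{\sigma}}&=\sum_j2^{j\sigma}\|f_j\|,\\
\|f\|_{\dot B_\ee^{\sigma+2,\sigma}}&=\sum_j\min(2^{2j},\ee^{-2})\,2^{j\sigma}\|f_j\|.
\end{align*}
The norms of $\widetilde L^r_t\Bs{\sigma}$ and $\widetilde L^r_t\dot B_\ee^{\sigma+2,\sigma}$ are obtained by replacing $\|f_j\|$ with $\|f_j\|_{L^r(0,t;L^2)}$. In \cite{CH11} the hybrid norm is defined by switching from the weight $2^{2j}$ to $\ee^{-2}$ at an index $j$ for which $2^j\ee$ is comparable to $1$. This changes each weight by at most a fixed factor. The form above is the one used in \cite{CH13}.

We use one classical product law, and only qualitatively: if $|\sigma|<\fd$, multiplication is continuous from $\Bs{\fd}\times\Bs{\sigma}$ to $\Bs{\sigma}$ (see \cite[Section 2.6]{BCD}). Writing $v\cdot\nabla f=\div(vf)-f\,\div v$, we see that for each $j$ the map $(v,f)\mapsto\ddj(v\cdot\nabla f)$ is continuous from $(\Bs{\fd}\cap\Bs{\fd+1})\times\Bs{s-1}$ to $L^2$. This has two consequences.
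\begin{itemize}
\item The series $\sum_lR_j(B,f_l)$ converges to $R_j(B,f)$ in $L^2$.
\item For a solution of $(LR_\ee)$, the functions $\partial_tq_j$ and $\partial_tu_j$ belong to $L^1_{loc}(I;L^2)$. The blocks are thus absolutely continuous in time with values in every $H^k$.
\end{itemize}
Since $v$ and $\nabla v$ belong to $L^1_{loc}(I;L^\infty)$, the second point justifies the energy identities of Section \ref{secLin}.

\subsection{A differential inequality}

\begin{lem}\label{ode}
Let $E,Z,S$ be nonnegative functions on $[0,t]$. Assume that $E^2$ is absolutely continuous, that $Z$ and $S$ are integrable, and that $Z$ vanishes wherever $E$ does. If $\frac12(E^2)'+ZE\leq SE$ almost everywhere, then
$$
E(t)+\int_0^tZ\,d\tau\leq E(0)+\int_0^tS\,d\tau.
$$
\end{lem}

\noindent\textbf{Proof:} For $\delta>0$, the function $E_\delta=\sqrt{E^2+\delta}$ satisfies $E_\delta'+ZE/E_\delta\leq S$. Integrate, and let $\delta$ decrease to $0$ using monotone convergence. $\blacksquare$

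\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren der mathematischen Wissenschaften 343, Springer, 2011.

\bibitem{BDL} D. Bresch, B. Desjardins and C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

\bibitem{Clarge} F. Charve, Local in time results for local and non-local capillary Navier-Stokes systems with large data, arXiv:1306.2285.

\bibitem{Corder} F. Charve, Convergence of a low order non-local Navier-Stokes-Korteweg system: the order-parameter model, \emph{Asymptot. Anal.} 100 (2016), 153--191.

\bibitem{CH11} F. Charve and B. Haspot, Convergence of capillary fluid models: from the non-local to the local Korteweg model, \emph{Indiana Univ. Math. J.} 60 (2011), 2021--2060.

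\bibitem{CH13} F. Charve and B. Haspot, On a Lagrangian method for the convergence from a non-local to a local Korteweg capillary fluid model, \emph{J. Funct. Anal.} 265 (2013), 1264--1323. Numbering refers to arXiv:1302.2585.

\bibitem{Dinv} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{DD} R. Danchin and B. Desjardins, Existence of solutions for compressible fluid models of Korteweg type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 97--133.

\bibitem{DM17} R. Danchin and P. B. Mucha, Compressible Navier-Stokes system: large solutions and incompressible limit, \emph{Adv. Math.} 320 (2017), 904--925.

\bibitem{DM23} R. Danchin and P. B. Mucha, The compressible Euler system with nonlocal pressure: global existence and relaxation, arXiv:2312.07099.

\bibitem{Rohde} C. Rohde, On local and non-local Navier-Stokes-Korteweg systems for liquid-vapour phase transitions, \emph{Z. Angew. Math. Mech.} 85 (2005), 839--857.

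\end{thebibliography}

\end{document}
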